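\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\sI}{\mathsf I}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Wp}{W_{\mathrm p}}
\newcommand{\wpp}{w_{\mathrm p}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof for the Els\"asser energies]
{A short proof of the Onsager-type theorem for the Els\"asser energies
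of the ideal MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao, Nie and Ye showed that, for every $\beta<1/3$, the ideal
magnetohydrodynamics (MHD) equations on $\TT^3$ have $C^\beta$ weak solutions
which dissipate the total energy and do not conserve the cross helicity. We give
a short, self-contained proof, which also allows both quantities to be
prescribed as functions of time. The construction uses two shear waves that
alternate in time, with amplitudes obtained by integrating the Reynolds stress
along particle trajectories. It needs no gluing of exact solutions, no
linearized Euler system and no estimate for a material derivative of the stress.
\end{abstract}

\maketitle

\noindent\emph{Keywords}: Ideal MHD system; Onsager-type conjecture; cross
helicity; convex integration.

\noindent\emph{Mathematics Subject Classification}: 35Q35, 35D30, 76W05.

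\section{Introduction}

A perfectly conducting, inviscid, incompressible fluid is governed by the ideal
MHD equations
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\partial_tu+\Div(u\otimes u-b\otimes b)+\nabla p=0,\\
&\partial_tb+\Div(b\otimes u-u\otimes b)=0,\\
&\Div u=\Div b=0.
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the magnetic field $b$ and the total pressure
$p$, and we work on $\TT^3=\R^3/\ZZ^3$. Our conventions are
$(a\otimes c)_{ik}=a_ic_k$, $(\nabla a)_{ik}=\partial_ka_i$ and
$(\Div R)_i=\partial_kR_{ik}$.

\begin{defn}[Weak solution]
A pair $(u,b)\in C^0(\TT^3\times[0,T])$ of mean-free vector fields is a
\emph{weak solution} if it satisfies \eqref{MHD} in the sense of distributions
on $\TT^3\times(0,T)$ for some $p$. Its initial datum is $(u,b)|_{t=0}$.
\end{defn}

\subsection{Onsager-type conjecture}
In the Els\"asser variables $z_\pm=u\pm b$, the system reads
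\begin{equation}\label{Els}
\partial_tz_\pm+\Div(z_\pm\otimes z_\mp)+\nabla p=0,\qquad \Div z_\pm=0.
\end{equation}
Smooth solutions therefore conserve the two \emph{Els\"asser energies}
$\|z_\pm\|_{L^2}^2$. Equivalently, they conserve the total energy and the cross
helicity,
\begin{equation}\label{EH}
\begin{aligned}
\mathcal E&=\frac12\int_{\TT^3}(|u|^2+|b|^2)\dd x
 =\frac14\big(\|z_+\|_{L^2}^2+\|z_-\|_{L^2}^2\big),\\
\mathcal H_c&=\int_{\TT^3}u\cdot b\dd x
 =\frac14\big(\|z_+\|_{L^2}^2-\|z_-\|_{L^2}^2\big).
\end{aligned}
\end{equation}

For the Euler equations, which are the case $b=0$, Onsager \cite{Ons} predicted
that $1/3$ is the critical H\"older exponent for energy conservation.
Conservation above $1/3$ was proved by Constantin, E and Titi \cite{CET}. Below
$1/3$, the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS}
led to the non-conservative solutions of Isett \cite{Ise18} and to the
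dissipative solutions of Buckmaster, De Lellis, Sz\'ekelyhidi and Vicol
\cite{BDSV}. In two dimensions the corresponding results are due to Giri and
Radu \cite{GR}, who introduced the Newton--Nash iteration, and to Du, Li and Ye
\cite{DLY}. Buckmaster and Vicol formulated the analogue for \eqref{MHD}, which
on the H\"older scale is the following.

\begin{con}[\cite{BV}]\label{conj}
\textup{(a)} If $\beta>1/3$, then $\mathcal E$ and $\mathcal H_c$ are constant
for all weak solutions of class $C^\beta_{x,t}$.
\textup{(b)} If $\beta<1/3$, then some weak solution of class $C^\beta_{x,t}$
dissipates $\mathcal E$ and has non-constant $\mathcal H_c$.
\end{con}

Part (a) is a theorem of Caflisch, Klapper and Steele \cite{CKS}.
Non-conservative solutions were found in the energy class in \cite{BBV} and in
$L^\infty$ in \cite{FLS}. Part (b) was proved by Miao, Nie and Ye \cite{MNY}.
They reduced \eqref{MHD} to the planar Euler equations with a passive tracer,
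and combined Isett's gluing with the Newton--Nash iteration.

H\"older solutions with nonzero magnetic helicity, which this reduction cannot
produce, were then constructed by Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas
\cite{EPP} and by Giardi and Sz\'ekelyhidi \cite{GS1,GS2}. The paper \cite{GS2}
obtains non-conservation of $\mathcal E$ and $\mathcal H_c$ for all $\beta<1/3$,
and notes that its method recovers \cite{GR} without a Newton iteration. That
method uses deformations of the Lagrangian flow, a forced Galbrun equation and
estimates for higher material derivatives.

\subsection{The main results}
Our purpose is to give an elementary proof of the following statement, which
contains both Theorem 1.1 and Theorem 1.2 of \cite{MNY}, and in particular
Conjecture~\ref{conj}(b).

\begin{thm}\label{thm1}
Let $0<\beta<1/3$ and $T>0$. There is an initial datum from which infinitely
many weak solutions $(u,b)\in C^\beta(\TT^3\times[0,T])$ of \eqref{MHD}
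emanate, each having both $\mathcal E$ and $\mathcal H_c$ strictly decreasing on
$[0,T]$.
\end{thm}

Every solution satisfies $|\mathcal H_c|\le\mathcal E$. The same proof realizes
all smooth profiles for which this inequality is strict.

\begin{thm}\label{thm2}
Let $0<\beta<1/3$ and $T>0$, and let $E,H\in C^\infty([0,T])$ satisfy $|H|<E$.
Then \eqref{MHD} has a weak solution $(u,b)\in C^\beta(\TT^3\times[0,T])$ with
$\mathcal E=E$ and $\mathcal H_c=H$ on $[0,T]$.
\end{thm}

\begin{rem}
Like those of \cite{MNY}, our solutions are independent of $x_3$ and have zero
magnetic helicity. The separate results of \cite{MNY} on the two-dimensional MHD
system, with exponent $1/5$, are not considered here.
\end{rem}

\subsection{Main ideas}
We keep the following ideas from earlier work. The reduction to a planar flow
with tracers comes from \cite{BLN,MNY}, and storing the missing energy in a
tracer comes from \cite{MNY}. Waves with transported phases were introduced in
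\cite{Ise17,BDIS}. Separating different directions in time, at the price of a
low-frequency corrector, is due to Cheskidov and Luo \cite{CL1,CL2}. Giri and
Radu \cite{GR} discovered that finitely many such corrections, each gaining a
small factor, lead to the exponent $1/3$. The mollification, the energy gap and
the estimation of correctors through their potentials follow \cite{BDSV}.

The simplification has three sources.

\emph{The corrector is an integral along trajectories.} In \cite{GR,MNY} the
corrector solves a linearized Euler system and has to be cut off in time, and
each cutoff error requires a new family of waves. We divide time into short
blocks, each containing one pulse in each of two directions. We choose the
amplitudes so that, along every trajectory, the two pulses and a pressure have
the same integral over the block as the stress to be cancelled. The primitive of
the difference vanishes at both ends of the block, and it serves as the
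potential of the corrector. Thus there is nothing to cut off or to glue, and the
stress is never differentiated in time. The remaining error is smaller than the
original stress, and we feed it back into the \emph{same two} amplitudes
finitely many times. Averages along the flow were used in \cite{Ise17} to
regularize the stress, and feedback of this kind goes back to K\"all\'en's work
on isometric embeddings \cite{Kal}.

\emph{Every perturbation is given as a divergence.} One identity,
Lemma~\ref{l:id}, then yields the new stress explicitly, both for the corrector
and for the waves. No stationary phase lemma for an inverse divergence and no
commutator estimate for singular integrals is required.

\emph{Each stage is performed in its own units.} The mollification length and
the duration of a pulse are both normalized to $1$. A single small parameter
$\sigma$ remains, and each estimate amounts to counting powers of $\sigma$. The
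induction carries only a Lipschitz bound for the flow, a uniform bound for the
stress and the energy gaps.

\medskip
\noindent\textbf{Organization}: Section~\ref{sec2} contains the proofs of both
theorems. Two standard estimates are proved in the appendix. The only result
used without proof, beyond elementary analysis, is the Schauder estimate:
$\partial_k\partial_l\Delta^{-1}$ is bounded on $C^\beta(\TT^2)$ for
$0<\beta<1$.

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec2}

\subsection{Reduction to a planar system}
Let $U=(v,\theta_+,\theta_-)\in\R^2\times\R\times\R$ be a function of
$(x_1,x_2,t)$, and put
\[
\cN(U):=\partial_tU+\Div(U\otimes v),\qquad U^\pm:=(v,\theta_\pm)\in\R^3.
\]
The superscript $\pm$ selects the same three rows of any vector or matrix with
four rows. We write $F\equiv G$ if $F-G=(\nabla p,0,0)$ for some spatially
periodic $p$. The planar Euler equations with two passive tracers are
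\begin{equation}\label{B}
\cN(U)\equiv0,\qquad\Div v=0.
\end{equation}

\begin{prop}\label{p:main}
Fix $0<\beta<1/3$ and $\Lambda\ge2$. To each pair of smooth functions
$e_\pm:\R\to[\Lambda^{-1},\Lambda]$ with $|e_\pm'|\le\Lambda$ one can assign a
mean-free distributional solution $U\in C^\beta(\TT^2\times\R)$ of \eqref{B}
such that
\[
\int_{\TT^2}|U^\pm(x,t)|^2\dd x=e_\pm(t)\qquad\text{for all }t\in\R.
\]
Moreover, $U|_{t<0}$ depends only on $e_\pm|_{t<0}$.
\end{prop}

\noindent\textbf{Proposition \ref{p:main} implies Theorems \ref{thm1} and
\ref{thm2}.}
Regard $z_\pm:=U^\pm$ as fields on $\TT^3$ independent of $x_3$. They are
divergence-free and $\Div(z_\pm\otimes z_\mp)=\sum_{k=1}^2\partial_k(U^\pm v_k)$,
so they solve \eqref{Els}. By \eqref{EH}, the corresponding solution of
\eqref{MHD} has $\mathcal E=(e_++e_-)/4$ and $\mathcal H_c=(e_+-e_-)/4$.

For Theorem~\ref{thm2}, extend $e_\pm=2(E\pm H)$ to smooth positive functions
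on $\R$ that are constant near $\pm\infty$, and take $\Lambda$ large.

For Theorem~\ref{thm1}, let $\zeta(t)=\exp(-1/t)$ for $t>0$ and $\zeta(t)=0$ for
$t\le0$. Take $\Lambda=2$, $e_+=2-s\zeta$ and $e_-=1$, where $0<s\le1$. The
resulting solutions coincide for $t\le0$, and they satisfy
$\mathcal E=(3-s\zeta)/4$ and $\mathcal H_c=(1-s\zeta)/4$. Both functions are
strictly decreasing on $[0,T]$, and they determine $s$. \qed

\subsection{The iterative proposition}
Let $\TT^2_L=\R^2/L\ZZ^2$, and let $\av{\cdot}$ denote the average over it. A
function on $\TT_L^2\times\R$ is \emph{piecewise smooth} if it is smooth up to
the boundary on each slab of a locally finite partition of the time axis. Time
derivatives are taken slab by slab. We only apply them to continuous functions,
for which they agree with distributional derivatives.

A \emph{flow} is a continuous, piecewise smooth, mean-free field
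$U=(v,\theta_+,\theta_-)$ with $\Div v=0$. A \emph{subsolution} $(U,R)$ consists
of a flow and a piecewise smooth $4\times2$ matrix field such that
\begin{equation}\label{sub}
\cN(U)\equiv\Div R.
\end{equation}
No symmetry is required of $R$.

\begin{prop}\label{p:iter}
Given an integer $N\ge2$ and $\Lambda\ge2$, there is $\sigma_*>0$ with the
following property. Let $0<\sigma\le\sigma_*$ and
$1\le L\le\exp(|\log\sigma|^3)$. Let $e_\pm$ be smooth functions with
$|e_\pm'|\le\sigma$, and let $(U,R)$ be a subsolution on $\TT^2_L\times\R$ with
\begin{equation}\label{in}
|\nabla U|\le\sigma,\qquad|R|\le\sigma^2,\qquad
\Lambda^{-1}\sigma\le e_\pm-\av{|U^\pm|^2}\le\Lambda\sigma.
\end{equation}
Then there is a subsolution $(\tilde U,\tilde R)$ with $|\tilde U-U|\le1$ and
\begin{equation}\label{out}
|\nabla\tilde U|\le\sigma^{-2N},\qquad|\tilde R|\le\sigma^{2N},\qquad
\sigma^{2N-1}\le e_\pm-\av{|\tilde U^\pm|^2}\le3\sigma^{2N-1}.
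\end{equation}
Its restriction to $t<0$ depends only on the restriction of $(U,R,e_\pm)$ to
$t<0$.
\end{prop}

\noindent\textbf{Proposition \ref{p:iter} implies Proposition \ref{p:main}.}

\smallskip
\noindent\textit{Parameters.} Fix an integer $N>1/(1-3\beta)$ and put
$\sigma_q=2^{-q}$. Choose $q_0\ge10N$ so that
$\sigma_{q_0}\le\min\{\sigma_*,\Lambda^{-2}\}$. For $q\ge q_0$ define units of
velocity, time and length by
\[
V_{q_0}=\sigma_{q_0}^{-1/2},\quad\tau_{q_0}=\sigma_{q_0}^{1/2},\qquad
V_{q+1}=2\sigma_q^{N-1}V_q,\quad\tau_{q+1}=\tfrac12\sigma_q^{2N+1}\tau_q,\qquad
\ell_q=V_q\tau_q.
\]
Then $\ell_{q_0}=1$ and $\ell_{q+1}=\sigma_q^{3N}\ell_q$. The quantity
$\sigma_qV_q^2/\tau_q$ starts at $\sigma_{q_0}^{-1/2}$ and is multiplied by
$4\sigma_q^{-3}$ at each step. Hence
\begin{equation}\label{par}
0\le\log(1/\ell_q)\le2Nq^2\le|\log\sigma_q|^3,\qquad
\Lambda\tau_qV_q^{-2}\le\sigma_q.
\end{equation}

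\noindent\textit{Induction.} We construct subsolutions $(U_q,R_q)$ on
$\TT^2\times\R$ with
\begin{equation}\label{ind}
|\nabla U_q|\le\frac{\sigma_q}{\tau_q},\qquad|R_q|\le\sigma_q^2V_q^2,\qquad
\Lambda^{-1}\le\frac{e_\pm-\av{|U_q^\pm|^2}}{\sigma_qV_q^2}\le\Lambda.
\end{equation}
For $q=q_0$ take $(0,0)$. Given $(U_q,R_q)$, consider
\[
V_q^{-1}U_q(\ell_qx,\tau_qt),\qquad V_q^{-2}R_q(\ell_qx,\tau_qt),\qquad
V_q^{-2}e_\pm(\tau_qt).
\]
By \eqref{par} and \eqref{ind}, these satisfy the hypotheses of
Proposition~\ref{p:iter} with $\sigma=\sigma_q$ and $L=1/\ell_q$. Apply the
proposition and undo the scaling to define $(U_{q+1},R_{q+1})$. Since
\[
\frac{\sigma_{q+1}}{\tau_{q+1}}=\frac{\sigma_q^{-2N}}{\tau_q},\qquad
\sigma_{q+1}^2V_{q+1}^2=\sigma_q^{2N}V_q^2,\qquad
\sigma_{q+1}V_{q+1}^2=2\sigma_q^{2N-1}V_q^2,
\]
the bounds \eqref{out} give \eqref{ind} for $q+1$. We also have
$|U_{q+1}-U_q|\le V_q$.

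\smallskip
\noindent\textit{Convergence.} As $\sum V_q<\infty$, the flows $U_q$ converge
uniformly to a bounded field $U$. By \eqref{ind} it solves \eqref{B} and has the
required energies. Its restriction to $t<0$ depends only on that of $e_\pm$,
because this is true of each $U_q$.

Since $|\nabla(U_{q+1}-U_q)|\le2/\tau_{q+1}$, the spatial $C^\beta$ seminorm of
$U_{q+1}-U_q$ is at most $m_q:=2V_q^{1-\beta}\tau_{q+1}^{-\beta}$. By the choice
of $N$,
\[
m_{q+1}/m_q=C_{N,\beta}\,\sigma_q^{(N-1)(1-\beta)-(2N+1)\beta}
=C_{N,\beta}\,\sigma_q^{N(1-3\beta)-1}\longrightarrow0.
\]
Thus $U\in L^\infty_tC^\beta_x$. By the Schauder estimate, the pressure
$p=-\Delta^{-1}\Div\Div(v\otimes v)$ belongs to the same space, so $\partial_tU$
is the divergence of a field in $L^\infty_tC_x^\beta$. The spatial mollification
$U_\rho$ of $U$ at scale $\rho$ therefore satisfies $|U-U_\rho|\le C\rho^\beta$
and $|\partial_tU_\rho|\le C\rho^{\beta-1}$. Taking $\rho=|t-t'|$, as in
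\cite{BDSV}, gives $|U(x,t)-U(x,t')|\le C|t-t'|^\beta$. \qed

\subsection{Proof of Proposition \ref{p:iter}}
Logarithmic losses will be harmless, so we build them into the notation. We
write
\begin{align*}
|f|\lesssim\epsilon\quad&\text{if}\quad\sup|f|\le C|\log\sigma|^C\epsilon,\\
f=\cO(\epsilon)\quad&\text{if}\quad|\nabla^mf|\lesssim\epsilon
\ \text{ for every }m\ge0.
\end{align*}
Here $\nabla$ is the spatial gradient, and $C$ depends only on $N$, $\Lambda$
and $m$. Clearly $\nabla\cO(\epsilon)=\cO(\epsilon)$ and
$\cO(\epsilon)\cO(\epsilon')=\cO(\epsilon\epsilon')$. By Lemmas~\ref{l:CZ} and
\ref{l:tr}, the class $\cO(\epsilon)$ is also preserved by
$\partial_k\partial_l\Delta^{-1}$, and by integration for time at most $2$ along
a velocity field whose gradient is $\cO(\sigma)$. We shall decrease $\sigma_*$
finitely many times.

Let $\nabla^\perp=(-\partial_2,\partial_1)$. For a vector $A$, let
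$\nabla^\perp A$ be the matrix with rows $\nabla^\perp A_i$. Since
$\Div\nabla^\perp(fA_i)=0$ for any scalar $f$,
\begin{equation}\label{perp}
\Div(A\otimes\nabla^\perp f)=-\Div(f\,\nabla^\perp A).
\end{equation}

\begin{lem}\label{l:id}
Let $U$ be a flow and $D_t=\partial_t+v\cdot\nabla$. Let the $4\times2$ matrix
$Z$ and the scalar $\psi$ be periodic, continuous and piecewise smooth. Suppose
that the first two components of $W:=\Div Z$ are $w=\nabla^\perp\psi$. Then
$U+W$ is a flow, and
\[
\cN(U+W)=\cN(U)+\Div\big(D_tZ-Z(\nabla v)^{\mathsf T}-\psi\nabla^\perp U
+W\otimes w\big).
\]
\end{lem}

\begin{proof}
We have $\cN(U+W)-\cN(U)=D_tW+\Div(U\otimes w)+\Div(W\otimes w)$. Apply
\eqref{perp} to the second term. For the first term, $\Div v=0$ gives
$D_t\partial_kZ_{ik}=\partial_kD_tZ_{ik}-\partial_l(Z_{ik}\partial_kv_l)$.
\end{proof}

\noindent\textit{Step 1: Mollification.}
Fix a smooth probability density $\eta$ supported in the unit ball of $\R^2$,
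and set
\[
U_\eta=U*\eta,\qquad R_\eta=R*\eta+U_\eta\otimes v_\eta-(U\otimes v)*\eta.
\]
Then $(U_\eta,R_\eta)$ is a subsolution. We use the commutator identity of
\cite{CET} in the form
\begin{multline*}
\big((f_1f_2)*\eta-(f_1*\eta)(f_2*\eta)\big)(x)\\
=\frac12\iint\big(f_1(y)-f_1(y')\big)\big(f_2(y)-f_2(y')\big)
\eta(x-y)\eta(x-y')\dd y\dd y'.
\end{multline*}
If $f_1,f_2$ are components of $U$, the right side is $\cO(\sigma^2)$, because
all derivatives fall on $\eta$. Hence \eqref{in} gives
\begin{equation}\label{moll}
|U_\eta-U|\le\sigma,\quad\nabla U_\eta=\cO(\sigma),\quad
R_\eta=\cO(\sigma^2),\quad
\big|\av{|U^\pm|^2}-\av{|U_\eta^\pm|^2}\big|\lesssim\sigma^2.
\end{equation}

\medskip
\noindent\textit{Step 2: Concentrating the stress into pulses.}
Fix $g\in C_c^\infty((\frac12,1))$ with $\int g^2=1$, and let $g_j(t)=g(t-j)$
for $j\in\ZZ$. Put $k_j=(1,0)$ for even $j$ and $k_j=(1,1)$ for odd $j$.

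Given a flow $\bar U$ with velocity $\bar v$, write
$D_t=\partial_t+\bar v\cdot\nabla$. Its \emph{phases} $\phi_j$ and
\emph{directions} $\xi_j$ are defined for $j\le t\le j+2$ by
\begin{equation}\label{phase}
D_t\phi_j=0,\qquad
\phi_j(x,j)=\begin{cases}-x_2,&j\text{ even},\\x_1-x_2,&j\text{ odd},\end{cases}
\qquad\xi_j=\nabla^\perp\phi_j.
\end{equation}
Note that $\phi_j-\phi_j(\cdot,j)$ is periodic and $\xi_j(\cdot,j)=k_j$. If
$\nabla\bar v=\cO(\sigma)$, then Lemma~\ref{l:tr}(ii) gives
\begin{equation}\label{xi}
\xi_j=k_j+\cO(\sigma),\qquad D_t\xi_j=\cO(\sigma).
\end{equation}

For $\alpha=(a,c)\in\R\times\R^2$ and $\xi\in\R^2$, define the $4\times2$
matrices
\[
S(\alpha,\xi)=\begin{pmatrix}a\,\xi\otimes\xi\\c\otimes\xi\end{pmatrix},\qquad
\sI=\begin{pmatrix}\mathrm{Id}\\0\end{pmatrix}.
\]
The matrix $S(\alpha,\xi)$ is linear in $\alpha$. It will be the mean flux of a
shear wave in the direction $\xi$. Multiples of $\sI$ are pressures:
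$\Div(f\sI)\equiv0$ for every periodic scalar $f$.

The next proposition is the heart of the proof.

\begin{prop}\label{p:pulse}
For each integer $2\le n\le2N+1$ there are a flow $\bar U$, a piecewise smooth
matrix field $\bar R$, and continuous, piecewise smooth functions
$\alpha_j=(a_j,c_j)$ on $\TT_L^2\times[j,j+1]$ such that
\begin{gather}
\cN(\bar U)+\Div\sum_jg_j^2S(\alpha_j,\xi_j)\equiv\Div\bar R,\qquad
\bar R=\cO(\sigma^n),\label{pulse1}\\
\bar U-U_\eta=\Div\cO(\sigma^2),\qquad
\alpha_j=(\sigma^{3/2},0)+\cO(\sigma^2),\qquad
D_t\alpha_j=\cO(\sigma^2).\label{pulse2}
\end{gather}
Here $D_t$ and $\xi_j$ are those of $\bar U$. In particular
$\nabla\bar U=\cO(\sigma)$, and \eqref{xi} holds.
\end{prop}

\begin{proof}
For $n=2$ take $\bar U=U_\eta$ and $\alpha_j=(\sigma^{3/2},0)$. Matrices
independent of $x$ have zero divergence, so \eqref{pulse1} holds with
\[
\bar R=R_\eta+\sum_jg_j^2\big(S(\alpha_j,\xi_j)-S(\alpha_j,k_j)\big)
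=\cO(\sigma^2).
\]

Suppose that the assertion holds for some $n\le2N$. We may assume that the upper
$2\times2$ block $Q$ of $\bar R$ is symmetric. Indeed, it can be replaced by
$\Delta^{-1}\big(\nabla\Div Q+(\nabla\Div Q)^{\mathsf T}\big)$. This matrix is
$\cO(\sigma^n)$ by Lemma~\ref{l:CZ}, and its divergence differs from $\Div Q$ by
a gradient.

\emph{The potential.} Fix a block of time $I=[2m,2m+2]$ with $m\in\ZZ$, and let
$j$ range over $\{2m,2m+1\}$. For $t\in I$, let $M(x,t)$ be the integral of
$\bar R$ over the whole of $I$ along the trajectory of $\bar v$ through $(x,t)$.
Then $D_tM=0$, and the upper block of $M$ is symmetric. To estimate $M$, apply
Lemma~\ref{l:tr}(i) first to integrate $\bar R$ up to $t=2m+2$, and then to
transport the result backwards. This gives $M=\cO(\sigma^n)$.

The matrices $k_0\otimes k_0$, $k_1\otimes k_1$, $\mathrm{Id}$ form a basis of
the symmetric $2\times2$ matrices, and $k_0,k_1$ form a basis of $\R^2$.
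Therefore
\[
-M=\sum_jS(\gamma_j,k_j)+\mu\,\sI,
\]
where $\gamma_j\in\R\times\R^2$ and $\mu\in\R$ are fixed linear functions of
$M$. They are $\cO(\sigma^n)$ and constant along trajectories. Define $Z$ on
$\TT_L^2\times I$ by
\begin{equation}\label{Z}
D_tZ=-\bar R-\sum_jg_j^2S(\gamma_j,k_j)-\tfrac12\mu\,\sI,\qquad Z(\cdot,2m)=0.
\end{equation}
By Lemma~\ref{l:tr}(i), $Z=\cO(\sigma^n)$. Since $\int_Ig_j^2=1$ and $|I|=2$,
the right side of \eqref{Z} has integral $-M+M=0$ along each trajectory. Thus
$Z(\cdot,2m+2)=0$, and the fields $Z$ on the different blocks join to form a
continuous, piecewise smooth field on $\TT_L^2\times\R$.

\emph{The corrector.} Write the first two components of $\Div Z$ as
$\nabla h+\nabla^\perp\psi$, with $h$ and $\psi$ mean-free. Both functions are
linear combinations of terms $\partial_k\partial_l\Delta^{-1}Z_{ii'}$, so
$h,\psi=\cO(\sigma^n)$. Set
\[
W=\Div(Z-h\sI),\qquad\bar U'=\bar U+W,\qquad\alpha_j'=\alpha_j+\gamma_j.
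\]
The first two components of $W$ are $w=\nabla^\perp\psi$, so Lemma~\ref{l:id}
applies with the potential $Z-h\sI$. The term $(D_th)\sI$ is a pressure and
needs no estimate. The last three terms in the lemma are $\cO(\sigma^{n+1})$,
because $\nabla\bar U=\cO(\sigma)$ and $W=\cO(\sigma^n)$. By \eqref{pulse1} and
\eqref{Z},
\[
\cN(\bar U')+\Div\sum_jg_j^2\big(S(\alpha_j,\xi_j)+S(\gamma_j,k_j)\big)
\equiv\Div\cO(\sigma^{n+1}).
\]

Let $\xi'_j$ be the directions of $\bar U'$. By Lemma~\ref{l:tr},
$\xi_j'-\xi_j=\cO(\sigma^n)$ and $\xi_j'-k_j=\cO(\sigma)$. Consequently
\[
S(\alpha_j',\xi_j')=S(\alpha_j,\xi_j')+S(\gamma_j,\xi_j')
=S(\alpha_j,\xi_j)+\cO(\sigma^{n+3/2})+S(\gamma_j,k_j)+\cO(\sigma^{n+1}).
\]
This proves \eqref{pulse1} for $\bar U'$ and $\alpha'_j$, with $n+1$ in place of
$n$. The bounds \eqref{pulse2} persist, since $n\ge2$ and
$(D_t+w\cdot\nabla)\alpha_j'=D_t\alpha_j+w\cdot\nabla\alpha_j'$.
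\end{proof}

From now on $\bar U$, $\bar R$ and $\alpha_j$ are given by
Proposition~\ref{p:pulse} with $n=2N+1$. Write $\bar U-U_\eta=\Div Y$ with
$Y=\cO(\sigma^2)$. Integrating by parts, and using \eqref{pulse1} in the second
line, we find
\begin{align*}
\av{|\bar U^\pm|^2}-\av{|U_\eta^\pm|^2}
 &=-\av{Y^\pm:\nabla(\bar U+U_\eta)^\pm},\\
\frac{\mathrm d}{\mathrm dt}\av{|\bar U^\pm|^2}
 &=2\Big\langle\nabla\bar U^\pm:
 \Big(\sum_jg_j^2S(\alpha_j,\xi_j)-\bar R\Big)^\pm\Big\rangle.
\end{align*}
Together with \eqref{moll}, this gives
\begin{equation}\label{enbar}
\big|\av{|\bar U^\pm|^2}-\av{|U^\pm|^2}\big|
+\Big|\frac{\mathrm d}{\mathrm dt}\av{|\bar U^\pm|^2}\Big|\lesssim\sigma^2.
\end{equation}

\medskip
\noindent\textit{Step 3: Construction of the perturbation.}
By \eqref{pulse2}, $a_j=\sigma^{3/2}(1+\cO(\sigma^{1/2}))$ is positive, and
$c_j=\cO(\sigma^2)$. Define
\[
r_j=g_j\sqrt{2a_j},\qquad s_j=g_j\sqrt{2/a_j}\;c_j,\qquad
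A_j=(r_j\xi_j,s_j)\in\R^4.
\]
By the chain rule, \eqref{xi} and \eqref{pulse2}, these three functions and
their material derivatives are $\cO(\sigma^{3/4})$. They are chosen so that
\begin{equation}\label{flux}
\tfrac12A_j\otimes r_j\xi_j=g_j^2S(\alpha_j,\xi_j).
\end{equation}

The missing energy will be carried by the tracers. Define $\kappa_\pm(t)>0$ by
\begin{equation}\label{kappa}
\tfrac12\kappa_\pm^2=e_\pm-\av{|\bar U^\pm|^2}
-\tfrac12\sum_j\av{|A_j^\pm|^2}-2\sigma^{2N-1}.
\end{equation}
By \eqref{in} and \eqref{enbar}, the right side lies between $\sigma/(2\Lambda)$
and $2\Lambda\sigma$. Its derivative is $\lesssim\sigma$ in absolute value, by
$|e'_\pm|\le\sigma$, \eqref{enbar} and
$\frac{\mathrm d}{\mathrm dt}\av{|A_j^\pm|^2}=2\av{A_j^\pm\cdot D_tA_j^\pm}$.
Hence
\[
|\kappa_\pm|+|\kappa_\pm'|\lesssim\sigma^{1/2}.
\]
Put $\kappa=(\kappa_+,\kappa_-)$ and $K=(0,0,\kappa_+,\kappa_-)$.

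Fix $\chi\in C_c^\infty((0,\frac32))$, equal to $1$ on $[\frac12,1]$, whose
translates $\chi_j(t)=\chi(t-j)$ satisfy $\sum_j\chi_j^2=1$. At each time at
most two of the $\chi_j$ are nonzero, and their indices are consecutive. On the
support of $g_j$ we have $\chi_j=1$, and $\chi_i=g_i=0$ for all $i\ne j$.

Let $\lambda$ be the least number such that $\lambda\ge\sigma^{-2N}$ and
$\lambda L\in2\pi\ZZ$. Then $\lambda\le2\sigma^{-2N}$, and each
$\exp(\mathrm i\lambda\phi_j)$ is periodic. The principal part of the
perturbation is
\[
\Wp=\sum_j\big(A_j\cos\lambda\phi_j+\chi_jK\sin\lambda\phi_j\big),
\]
whose first two components are $\wpp=\sum_jr_j\xi_j\cos\lambda\phi_j$. To write
it as a divergence up to a small error, we now let $Z$ be the $4\times2$ matrix
with upper and lower blocks
\[
\begin{pmatrix}0&-\psi\\\psi&0\end{pmatrix}
\qquad\text{and}\qquad
\frac1\lambda\sum_j\big(s_j\sin\lambda\phi_j-\chi_j\kappa\cos\lambda\phi_j\big)
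\otimes\frac{\nabla\phi_j}{|\nabla\phi_j|^2},
\]
where $\psi=\lambda^{-1}\sum_jr_j\sin\lambda\phi_j$. We set
\[
W=\Div Z,\qquad\tilde U=\bar U+W.
\]
The first two components of $W$ are $w=\nabla^\perp\psi$, so $\tilde U$ is a
flow.

In $\lambda Z$, the coefficients of $\sin\lambda\phi_j$ and $\cos\lambda\phi_j$
are $\cO(\sigma^{1/2})$, and so are their material derivatives. The terms of
$\Div Z$ in which the derivative falls on a sine or a cosine add up to $\Wp$.
Since $D_t\phi_j=0$, we obtain
\begin{equation}\label{W}
|Z|+|D_tZ|+|W-\Wp|\lesssim\sigma^{1/2}\lambda^{-1},\qquad
|W|+\lambda^{-1}|\nabla W|\lesssim\sigma^{1/2}.
\end{equation}
With \eqref{moll} and \eqref{pulse2}, this gives
$|\tilde U-U|\lesssim\sigma^{1/2}$ and
$|\nabla\tilde U|\lesssim\sigma^{1/2-2N}$. The spare factor $\sigma^{1/2}$
absorbs the constants and logarithms. Thus $|\tilde U-U|\le1$ and
$|\nabla\tilde U|\le\sigma^{-2N}$.

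\medskip
\noindent\textit{Step 4: Estimate for the new stress.}
By \eqref{flux} and the support properties of $g_j$ and $\chi_j$,
\[
\Wp\otimes\wpp=\sum_jg_j^2S(\alpha_j,\xi_j)
+\frac12\sum_jr_j\big(A_j\cos2\lambda\phi_j+K\sin2\lambda\phi_j\big)\otimes\xi_j.
\]
We have $2\lambda\xi_j\cos2\lambda\phi_j=\nabla^\perp\sin2\lambda\phi_j$ and
$2\lambda\xi_j\sin2\lambda\phi_j=-\nabla^\perp\cos2\lambda\phi_j$. By
\eqref{perp}, the last term therefore has the same divergence as
\[
R^{\mathrm{osc}}=\frac1{4\lambda}\sum_j
\big(\cos(2\lambda\phi_j)\nabla^\perp(r_jK)
-\sin(2\lambda\phi_j)\nabla^\perp(r_jA_j)\big).
\]
The first sum cancels the pulses in \eqref{pulse1}. Lemma~\ref{l:id} now shows
that $(\tilde U,\tilde R)$ satisfies \eqref{sub} with
\[
\tilde R=\bar R+D_tZ-Z(\nabla\bar v)^{\mathsf T}-\psi\nabla^\perp\bar U
+(W\otimes w-\Wp\otimes\wpp)+R^{\mathrm{osc}}.
\]
Here $|\bar R|\lesssim\sigma^{2N+1}$ and
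$|R^{\mathrm{osc}}|\lesssim\sigma\lambda^{-1}$. By \eqref{W}, each of the other
terms is $\lesssim\sigma^{1/2}\lambda^{-1}$. Hence
$|\tilde R|\lesssim\sigma^{2N+1/2}$, and so $|\tilde R|\le\sigma^{2N}$.

\medskip
\noindent\textit{Step 5: Energy estimate.}
Expanding the square and using $\sum_j\chi_j^2=1$, we see that
\[
|\Wp^\pm|^2-\tfrac12\kappa_\pm^2-\tfrac12\sum_j|A_j^\pm|^2
\]
is, at each time, the real part of a sum of boundedly many terms
$F\exp(\mathrm i\lambda\phi)$. In each term $F=\cO(\sigma)$, and $\phi$ is one
of $2\phi_j$, $\phi_j+\phi_{j+1}$ and $\phi_j-\phi_{j+1}$. By \eqref{xi},
$\nabla\phi=\cO(1)$ and $|\nabla\phi|\ge\frac12$. One integration by parts gives
\[
\big|\av{F\exp(\mathrm i\lambda\phi)}\big|
\le\frac1\lambda\sup\Big|\Div\frac{F\nabla\phi}{|\nabla\phi|^2}\Big|
\lesssim\frac\sigma\lambda.
\]
By \eqref{W}, the same bound holds for $|W^\pm|^2-|\Wp^\pm|^2$ and for
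$\av{\bar U^\pm\cdot W^\pm}=-\av{\nabla\bar U^\pm:Z^\pm}$. It follows from
\eqref{kappa} that
\[
\big|e_\pm-\av{|\tilde U^\pm|^2}-2\sigma^{2N-1}\big|
\lesssim\sigma\lambda^{-1}\le\sigma^{2N+1}.
\]
This gives the last assertion in \eqref{out}.

Finally, every operation in Steps 1--4 acts at a fixed time, or solves
\eqref{phase} forward in time, or acts within a single block $[2m,2m+2]$. Since
$t=0$ is an endpoint of a block, the values of $(\tilde U,\tilde R)$ for $t<0$
are determined by those of $(U,R,e_\pm)$ for $t<0$. This proves
Proposition~\ref{p:iter}, and with it Theorems~\ref{thm1} and~\ref{thm2}. \qed

\appendix
\section{Two standard estimates}

We use the notation $\lesssim$ and $\cO$ of Section~\ref{sec2}, with $\sigma$
small and $1\le L\le\exp(|\log\sigma|^3)$.

\begin{lem}[Singular integrals]\label{l:CZ}
If $f=\cO(\epsilon)$ on $\TT^2_L$, then
$\partial_k\partial_l\Delta^{-1}f=\cO(\epsilon)$.
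\end{lem}

\begin{proof}
We have $\partial_k\partial_l\Delta^{-1}f
=-\int_0^\infty\partial_k\partial_l\exp(s\Delta)f\dd s$. As $\exp(s\Delta)$ is
convolution with a Gaussian on $\R^2$, the integrand is bounded both by
$\sup|\nabla^2f|$ and by $Cs^{-1}\sup|f|$. For $s\ge L^2$, its Fourier series
gives the bound $CL^{-2}\exp(-s/L^2)\sup|f|$. Using these three bounds on
$(0,1)$, $(1,L^2)$ and $(L^2,\infty)$ respectively, we get
\[
\sup|\partial_k\partial_l\Delta^{-1}f|\le\sup|\nabla^2f|+C(1+\log L)\sup|f|.
\]
Apply this to each derivative of $f$, and recall that
$\log L\le|\log\sigma|^3$.
\end{proof}

\begin{lem}[Transport]\label{l:tr}
Let $\bar v$ be the velocity of a flow, with $\nabla\bar v=\cO(\sigma)$, and let
$D_t=\partial_t+\bar v\cdot\nabla$.
\begin{enumerate}
\item[(i)] Let $f$ be periodic, continuous and piecewise smooth on a time
interval of length at most $2$. If $D_tf=\cO(\epsilon)$ on this interval and
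$f=\cO(\epsilon)$ at one time, then $f=\cO(\epsilon)$ on the whole interval.
\item[(ii)] The directions defined in \eqref{phase} satisfy \eqref{xi}.
\item[(iii)] Let $\xi_j'$ be the directions of a flow with velocity $\bar v+w$,
where $w=\cO(\epsilon)$ and $\epsilon\le\sigma$. Then
$\xi_j'-\xi_j=\cO(\epsilon)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Integration along trajectories bounds $|f|$. For $m\ge1$,
\[
|D_t\nabla^mf|\le|\nabla^mD_tf|+C_m|\nabla\bar v||\nabla^mf|
+C_m\sum_{i=1}^{m-1}|\nabla^{m+1-i}\bar v||\nabla^if|.
\]
Since $|\nabla\bar v|\le1$, Gr\"onwall's inequality and induction on $m$ give
$|\nabla^mf|\lesssim\epsilon$.

(ii) The last inequality does not involve $f$ itself, so the same induction
applies to $\phi_j$ and yields $\nabla\phi_j=\cO(1)$. Hence
$D_t\nabla\phi_j=-(\nabla\bar v)^{\mathsf T}\nabla\phi_j=\cO(\sigma)$. Now apply
(i) to $\xi_j-k_j$.

(iii) The difference $\phi_j'-\phi_j$ is periodic and vanishes at $t=j$. By (ii)
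for $\bar v+w$, it satisfies
$D_t(\phi_j'-\phi_j)=-w\cdot\nabla\phi_j'=\cO(\epsilon)$. Apply (i).
\end{proof}

\end{document}
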